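\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dvg}{div}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}

\title[A short proof of the global singular set bound]{A short proof of the
global singular set bound for area-minimizing hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Edelen's estimate for the singular set of an
area-minimizing hypersurface whose boundary lies on the boundary of a convex
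set. The hypersurface is split once, globally, into pieces of boundary density
$1/2$. The Hardt--Simon theory is not needed.
\end{abstract}

\maketitle

Away from its boundary, an area-minimizing hypersurface in $\R^{n+1}$ is smooth
outside a set of dimension at most $n-7$ (\cite{Fed70}). \cite{NV20} bounded the
$\haus^{n-7}$ measure of this set in interior balls, given a bound on the mass.
Along a multiplicity-one $C^{1,\alpha}$ boundary there are no singularities at
all, by the deep theorem of \cite{HS79}.

\cite{Ede19} turned these results into a global estimate, assuming that the
boundary lies on the boundary of a convex set. The main step there is to keep
singularities a definite distance from the boundary. The current is decomposed
near a boundary point, and there are two cases, according to whether the
singular piece carries the boundary. Each case takes a blow-up followed by a
blow-down. \cite{HS79} is used both to exclude singularities on the boundary and
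to classify a limit cone. A second decomposition then makes the estimate of
\cite{NV20} linear in the mass. Later \cite{EW20} classified such cones without
\cite{HS79}, using induction on dimension, reflection, Allard's theorem, the
strong maximum principle and the Hopf lemma.

This note gives a proof with one decomposition and one case, in which the cone
is classified by a first variation computation. As in \cite{Ede19}, the interior
estimate of \cite{NV20} is quoted. The only boundary regularity we quote is
Allard's $\eps$-regularity theorem at density $1/2$.

\vspace{5mm}

Fix $n \geq 7$ and $\alpha \in (0,1)$. Balls $B_r(x) \subset \R^{n+1}$ are
closed, $B_r = B_r(0)$, and $\omega_n$ is the volume of the unit $n$-ball. The
current of integration over $M$ is $[M]$. A locally integral $n$-current $T$ has
mass measure $\|T\|$ and orienting unit normal $\nu$. It is area-minimizing if
$\|T\|(B) \leq \|T+Z\|(B)$ for every ball $B$ and every integral cycle $Z$
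supported in $B$. Following \cite{Ede19}, a point of $\spt T$ is regular if near
it $\spt T$ is a finite union of embedded $C^{1,\alpha}$ hypersurfaces, which may
have boundary along $\spt \del T$. The other points of $\spt T$ form $\sing T$.

For a compact submanifold $S$ without boundary, $r_{1,\alpha}(S,y)$ is the
supremum of the radii $r$ such that the part of $(S-y)/r$ in the open unit ball
is the graph, over an open subset of a plane, of a function of $C^{1,\alpha}$
norm at most $1$. Its infimum over $y \in S$ is $r_{1,\alpha}(S)$. Discarding
components of $S$ does not decrease $r_{1,\alpha}(S)$.

\begin{theorem}[\cite{Ede19}]\label{thm:main}
Let $T$ be an area-minimizing integral $n$-current in $\R^{n+1}$ with
$\del T = [S]$, where $S$ is a compact, oriented $C^{1,\alpha}$ submanifold
lying in the boundary of a convex set. Then
\[
\haus^{n-7}(\sing T)
\leq c(n,\alpha) \frac{\|T\|(\R^{n+1})}{r_{1,\alpha}(S)^7}
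\leq c'(n,\alpha) \frac{\haus^{n-1}(S)^{\frac{n}{n-1}}}{r_{1,\alpha}(S)^7}.
\]
\end{theorem}

As usual, an integral current has finite mass (for infinite mass the first
inequality is trivial). By monotonicity, $\spt T$ is then compact.

The idea is to use that the first estimate is additive in $T$. Call a current as
in Theorem \ref{thm:main} a \emph{sheet} if, on every ball $B = B_r(x)$,
\begin{equation}\label{eqn:sheet}
\|T\|(B) \leq \haus^n(\del B)
\quad\text{and}\quad
\Big| \int_B \nu \, d\|T\| \Big| \leq \omega_n r^n .
\end{equation}
We split $T$ into sheets, each bounded by some of the components of $S$, and
estimate each sheet by itself. It then no longer matters whether one sheet passes
close to the boundary of another, which is the second case of \cite{Ede19}. The
first inequality in \eqref{eqn:sheet} is the mass bound that \cite{NV20}
requires. The second, a bound on the flux, passes to limits however the convex
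set degenerates, and forces the boundary density to be $1/2$.

\begin{example}
Let $S$ consist of concentric, equally oriented spheres of radii $1, \dots, m$
in a hyperplane. Then $T$ has density $m - 1/2$ along the smallest sphere, so
for $m \geq 2$ Allard's theorem does not apply to $T$. The sheets are the $m$
flat discs.
\end{example}

Several ingredients have precedents. A splitting of a minimizer according to its
boundary components is known from \cite{HS79} and \cite{Whi83} (see
\cite{CMS23}). Here convexity yields it before any regularity is known, together
with \eqref{eqn:sheet}. Completing $T$ to a cycle by attaching an exterior piece,
and bounding mass by comparison with balls, are devices used in \cite{Ede19} and
\cite{EW20}. The reduction of a cone to half-planes in Lemma \ref{lem:cone} goes
back to \cite[Section 5]{All75}, which treats boundaries on uniformly convex
sets.

\subsection{Proof of Theorem \ref{thm:main}}

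Besides monotonicity, the constancy theorem, the convex hull property and the
isoperimetric inequality (see \cite{Fed69}, \cite{Sim83}), we use the following
results.

\begin{enumerate}
\item[(A)] \emph{Decomposition} (\cite[4.5.17]{Fed69}, \cite[27.6]{Sim83}). A
locally integral $n$-cycle $R$ in $\R^{n+1}$ equals $\del(f[\R^{n+1}])$ for an
integer-valued $f \in BV_{loc}$. The sets $E_j = \{f \geq j\}$,
$j \in \mathbb{Z}$, satisfy $R = \sum_j \del[E_j]$ and
$\|R\| = \sum_j \|\del[E_j]\|$.

\item[(B)] \emph{Compactness} (\cite[27.3, 34.5]{Sim83}). If the $T_i$ are
area-minimizing and $\|T_i\| + \|\del T_i\|$ is locally uniformly bounded, then
a subsequence converges to an area-minimizing $T$, with $\|T_i\| \to \|T\|$.

\item[(C)] \emph{Allard's boundary theorem} (\cite[Section 4]{All75}; for
$C^{1,\alpha}$ boundaries, \cite[Theorem 4.4]{Bou16} with zero mean curvature).
There is a $\delta(n,\alpha) > 0$ with this property. Let $T$ be area-minimizing,
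with $\del T = [S]$ for a compact $C^{1,\alpha}$ submanifold $S \ni 0$. If
$\rho \leq \delta\, r_{1,\alpha}(S)$ and
$\|T\|(B_\rho) \leq (\frac12 + \delta)\omega_n \rho^n$, then
$\sing T \cap B_{\delta\rho} = \emptyset$.

\item[(D)] \emph{The interior estimate} (\cite[Theorem 1.6]{NV20}). If $T$ is
area-minimizing, $B_r(x) \cap \spt \del T = \emptyset$ and
$\|T\|(B_r(x)) \leq \Lambda r^n$, then
$\haus^{n-7}(\sing T \cap B_{r/2}(x)) \leq c(n,\Lambda) r^{n-7}$.
\end{enumerate}

Note also that if $T = T' + T''$ is area-minimizing and
$\|T\| = \|T'\| + \|T''\|$, then $T'$ is area-minimizing, by the triangle
inequality.

\begin{lemma}\label{lem:split}
A current $T$ as in Theorem \ref{thm:main} is a finite sum of sheets $T_j$, with
$\|T\| = \sum_j \|T_j\|$ and $\del T_j = [S_j]$, where each $S_j$ is a union of
components of $S$.
\end{lemma}

\begin{proof}
Replace the convex set by its closure or, if it has no interior, by a closed
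half-space whose boundary contains it. Intersecting with a large ball and
translating, we get a compact convex $K$ with $0$ in its interior and
$S \subset \del K$. By the convex hull property, $\spt T \subset K$.

Each ray from $0$ meets $\del K$ once. The ray through $y \in S$ is transverse
to any supporting hyperplane at $y$, and such a hyperplane is tangent to $S$.
Hence
\[
\Gamma = \{ ty : y \in S,\ t > 1 \}
\]
is a properly embedded $C^1$ hypersurface of $\R^{n+1} \setminus K$, with one
component for each component of $S$. Orient it so that $\del[\Gamma] = -[S]$,
apply (A) to the cycle $T + [\Gamma]$, and put
\[
T_j = \del[E_j] \llcorner K .
\]
Then $T = \sum_j T_j$ and $\|T\| = \sum_j \|T_j\|$, so each $T_j$ is
area-minimizing.

Outside $K$, the cycle $\del[E_j]$ is supported in $\Gamma$. By the constancy
theorem it has a constant integer multiplicity $m_j$ on any given component of
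$\Gamma$. Since $\sum_j m_j = \sum_j |m_j| = 1$, one $m_j$ equals $1$ and the
rest vanish. Thus $\del[E_j] = T_j + [\Gamma_j]$, where the $\Gamma_j$ are
disjoint unions of components of $\Gamma$. So $\del T_j = [S_j]$ for the
corresponding $S_j \subset S$. All but finitely many $S_j$ are empty, and for
these $T_j = 0$ by minimality. We discard them.

To check \eqref{eqn:sheet}, let $B = B_r(x)$ and consider the convex set
$W = K \cap B$. We may assume $W$ has interior, as otherwise it contains at most
one point. Let $A \subset \del W$ be the set where the trace of $1_{E_j}$ from
outside $W$ equals $1$. The formula for the boundary of an intersection (see
\cite[Theorem 16.3]{Mag12}) reads
\begin{equation}\label{eqn:cut}
\del[E_j \cap W] = T_j \llcorner B + \del[W] \llcorner A .
\end{equation}
Comparing $T_j$ with $T_j - \del[E_j \cap W]$ gives
\[
\|T_j\|(B) \leq \haus^n(\del W) \leq \haus^n(\del B),
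\]
the last step because $W \subset B$ is convex. Next, the normal of the boundary
\eqref{eqn:cut} has integral zero, by the divergence theorem. So if $\nu_W$ is
the outer normal of $W$ and $e$ is any unit vector,
\[
\int_B e \cdot \nu \, d\|T_j\|
= -\int_A e \cdot \nu_W \, d\haus^n
\leq \int_{\del W} (e \cdot \nu_W)^- \, d\haus^n .
\]
By convexity the last integral is the area of the projection of $W$ to
$e^\perp$, which is at most $\omega_n r^n$.
\end{proof}

Fix an orientation of $L = \{x_1 = x_2 = 0\}$. A \emph{half-plane} will mean a
half-hyperplane $H$ with edge $L$, oriented so that $\del[H] = [L]$.

\begin{lemma}\label{lem:cone}
Let $C$ be area-minimizing, with $\del C = [L]$ and
$\spt C \subset \{x_2 \geq 0\}$. Suppose that $C$ satisfies \eqref{eqn:sheet},
and that $x \cdot \nu = 0$ holds $\|C\|$-almost everywhere. Then $C = [H]$ for a
half-plane $H$.
\end{lemma}

\begin{proof}
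Let $J = (-x_2, x_1, 0, \dots, 0)$ be the field of rotation about $L$, and let
$\theta \in (-\pi/2, 3\pi/2)$ be the polar angle of $(x_1,x_2)$. Then $\theta$ is
smooth near $\spt C \setminus L$, with $\nabla\theta = J/|J|^2$. Take
$X = \phi\,\theta J$, where $\phi \geq 0$ is a radial cutoff function. We have
$\dvg_C J = 0$, since $DJ$ is antisymmetric. Also $\nabla \phi$ is tangent to $C$
and orthogonal to $J$. So, with $J^\top$ the tangential part of $J$, stationarity
gives
\[
0 = \int \dvg_C X \, d\|C\| = \int \phi \, \frac{|J^\top|^2}{|J|^2} \, d\|C\| .
\]
The field $X$ is admissible because $|X| \leq c \dist(\cdot, L)$. Indeed, cutting
it off within distance $s$ of $L$ changes the first integral by at most
$c\|C\|(\spt\phi \cap \{\dist(\cdot,L) \leq s\})$, which tends to $0$ with $s$.

Thus $\nu$ is parallel to $J$ almost everywhere. Apply (A) to $C - [H_0]$, for
any half-plane $H_0$. The resulting $f$ has $Df$ parallel to $J$, so it depends
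only on the angle about $L$. An integer-valued $BV$ function on the circle is a
step function. Hence there are half-planes $H_k$, possibly repeated, and signs
$\sigma_k = \pm 1$ with
\[
C = \sum_{k=1}^N \sigma_k [H_k], \qquad
\|C\| = \sum_{k=1}^N \haus^n \llcorner H_k, \qquad
\sum_{k=1}^N \sigma_k = 1 .
\]

Suppose $N > 1$. Then $N \geq 3$ and both signs occur. Whenever $\sigma_k = 1$
and $\sigma_l = -1$, the cycle $[H_k] - [H_l]$ is area-minimizing. It therefore
has no corner along $L$, and is an oriented hyperplane. It follows that $\nu$ is
constant on $C$. The flux bound on $B_1$ now reads $N\omega_n/2 \leq \omega_n$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:collar}
There is an $\eps(n,\alpha) > 0$ such that every singular point $p$ of a sheet
with boundary $[S]$ satisfies $\dist(p,S) > \eps\, r_{1,\alpha}(S)$.
\end{lemma}

\begin{proof}
Suppose this fails for each $\eps = i^{-2}$. After translating and scaling, we
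have sheets $T_i$ with boundaries $[S_i]$, and points $p_i \in \sing T_i$, such
that
\[
0 \in S_i, \qquad r_{1,\alpha}(S_i) = i, \qquad |p_i| \leq 1/i .
\]
The convex hull of $S_i$ contains $\spt T_i$ and has a supporting hyperplane at
$0$. So after an orthogonal map, $\spt T_i \subset \{x_2 \geq 0\}$ and the
oriented tangent plane of $S_i$ at $0$ is $L$. Then $S_i \to L$ locally in $C^1$,
with multiplicity one.

By \eqref{eqn:sheet} and (B), a subsequence of the $T_i$ converges to an
area-minimizing $T$ with $\del T = [L]$ and $\spt T \subset \{x_2 \geq 0\}$. As
both the currents and their mass measures converge, \eqref{eqn:sheet} holds for
$T$ on balls with $\|T\|(\del B) = 0$, and by approximation on all balls.

Radial vector fields are tangent to $L$, so their flows preserve $\del T$. The
usual proof of monotonicity therefore applies at $0$, and gives
\begin{equation}\label{eqn:mono}
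\frac{\|T\|(B_r)}{r^n} - \frac{\|T\|(B_s)}{s^n}
= \int_{B_r \setminus B_s} \frac{(x \cdot \nu)^2}{|x|^{n+2}} \, d\|T\|,
\qquad 0 < s < r .
\end{equation}
Use (B) again to take a limit $C$ of blow-ups of $T$ at $0$. It inherits the
properties of $T$ just listed, and $r^{-n}\|C\|(B_r)$ is identically equal to
$\lim_{s \to 0} s^{-n}\|T\|(B_s)$. So $x \cdot \nu = 0$ on $C$, by
\eqref{eqn:mono} for $C$, and Lemma \ref{lem:cone} shows that this limit is
$\omega_n/2$.

Fix $\rho > 0$ with $\|T\|(B_\rho) < (\frac12 + \delta)\omega_n\rho^n$. For large
$i$ the same inequality holds for $T_i$, and
$\rho \leq \delta\, r_{1,\alpha}(S_i)$. By (C), $T_i$ has no singular point in
$B_{\delta\rho}$. This contradicts $p_i \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $T = \sum_j T_j$ as in Lemma \ref{lem:split}. Since $\spt T$ is the finite
union of the sets $\spt T_j$, we have $\sing T \subset \bigcup_j \sing T_j$. Put
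$r = \eps\, r_{1,\alpha}(S) \leq \eps\, r_{1,\alpha}(S_j)$.

For a fixed $j$, choose a maximal set of points $p_1, \dots, p_N \in \sing T_j$
with mutual distances greater than $r/2$. The balls $B_r(p_k)$ miss $S_j$ by
Lemma \ref{lem:collar}, and the balls $B_{r/2}(p_k)$ cover $\sing T_j$. The balls
$B_{r/4}(p_k)$ are disjoint, and by monotonicity each has $\|T_j\|$-measure at
least $\omega_n (r/4)^n$. From (D) and \eqref{eqn:sheet} we get
\[
\haus^{n-7}(\sing T_j) \leq c(n) N r^{n-7} \leq c(n) r^{-7} \|T_j\|(\R^{n+1}).
\]
Summing over $j$ proves the first inequality. The second holds because
$\|T\|(\R^{n+1}) \leq c(n) \haus^{n-1}(S)^{n/(n-1)}$, by minimality and the
isoperimetric inequality.
\end{proof}

\begin{remark}
Even (C) is needed only for the points of $S$ itself. If $p_i \notin S_i$ in
Lemma \ref{lem:collar}, one can finish in the manner of \cite{Ede19} and
\cite{EW20}. Normalize instead so that $0 \in S_i$ and
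$|p_i| = \dist(p_i, S_i) = 1$. Lemma \ref{lem:cone} applies to blow-downs of the
limit $T$ as well as to blow-ups, so both sides of \eqref{eqn:mono} vanish. By
the same lemma $T$ is a multiplicity-one half-plane, and the interior theorem of
\cite{All72} makes $p_i$ regular for large $i$. Thus the bound for
$\sing T \setminus S$ requires no boundary regularity theorem.
\end{remark}

\end{document}
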